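\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\LD{\mathbb{LD}}
\newcommand\ROT{\mathbb{ROT}}
\newcommand\A{\mathcal{A}}
\newcommand\Abar{\overline{\mathcal{A}}}
\newcommand\C{\mathbf{C}}
\newcommand\FC{\mathbf{FC}}
\newcommand\Ptime{\mathbf{PTIME}}
\newcommand\Pspace{\mathbf{PSPACE}}
\newcommand\CH{\mathbf{CH}}
\newcommand\FPtime{\mathbf{FPTIME}}
\newcommand\FPspace{\mathbf{FPSPACE}}
\newcommand\FCH{\mathbf{FCH}}
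\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\title{Linear discrete ODEs need no stability hypothesis:\\
$\FPspace$ and $\FPtime$ over the reals\\ characterised without conditions on solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real function with values of polynomial size is computable in polynomial space if and only if it is an effective limit of polynomials generated by linear discrete ordinary differential equations (ODEs). The earlier characterisation, due to Blanc and Bournez, relies on $\tanh$ and admits an equation only if its solution is bounded and numerically stable. Here every linear equation is admitted and $\tanh$ is not used. Equations of dimension two suffice, and dimension one gives exactly the counting hierarchy.

We also give entirely syntactic characterisations of polynomial time and polynomial space over the reals. Both come from one equation, that of a rotating vector in $\R^3$. In the case of space, the equation may be discrete or continuous.

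The main tools are Markov's inequality, which replaces the stability hypothesis, and Barrington's commutator method.
\end{abstract}

\section{Introduction}

Implicit complexity describes complexity classes without mentioning machines. In Cobham's algebra for polynomial time \cite{Cob}, a recursion is allowed only if its result obeys a bound, and much later work aims at removing such conditions. Ordinary differential equations (ODEs) are one way to do so. The discrete derivative of $f$ is $\Delta f(t)=f(t+1)-f(t)$. Bournez and Durand \cite{BD} captured polynomial time over the integers by essentially linear discrete ODEs, where one differentiates along the binary length $\ell(t)$ of the variable.

Blanc and Bournez extended this to real functions, in the sense of computable analysis, and to space. As usual, $[\text{functions};\text{operations}]$ is the closure of the given functions under the given operations. They consider
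\[
\mathbb{LDL}^\circ=[0,1,\pi_i^k,\ell,+,-,\tanh,\tfrac x2,\tfrac x3;\ \text{composition, linear length ODE}],
\]
and the class $\mathbb{RLD}^\circ$ obtained by adding \emph{robust} linear ODEs with the derivative $\Delta$. In both schemes the coefficients may contain the unknown under a $\tanh$. A bar indicates that effective limits are taken.

\begin{theorem}[\cite{BB23}]\label{th:old}
For functions from $\R^p\times\N^q$ to $\R$, one has $\overline{\mathbb{LDL}^\circ}=\FPtime$ and $\overline{\mathbb{RLD}^\circ}=\FPspace$.
\end{theorem}

An equation is robust if its solution is bounded and polynomially numerically stable. Thus Cobham's difficulty returns for space: at each use of the scheme, two properties of the solution have to be proved. The later characterisation by continuous ODEs \cite{BB24} also assumes robustness.

First, we remove both hypotheses, together with $\tanh$, $x/3$ and the length ODEs. Let
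\[
\mathcal B=\{0,1,\pi_i^k,\ell,\#,+,\times,-,\tfrac x2\},\qquad a\#b=2^{\ell(a)\ell(b)},
\]
\[
\LD_d=[\mathcal B;\ \text{composition, linear ODE of dimension at most }d],\qquad \LD=\textstyle\bigcup_d\LD_d .
\]
A linear ODE is \emph{any} equation $\Delta f=A(t,y)f+b(t,y)$ whose coefficients and initial value have already been defined. The function $\#$, which \cite{BB23} obtains from length ODEs, only serves to produce large integers. As in \cite{BB23}, there are integer and real arguments and composition respects the two sorts. The variable $t$ is an integer, and our solutions are always of real sort.

We follow the convention of \cite{BB23} that functions of $\FPspace$ have values of polynomial size. Accordingly, $\Abar$ denotes the set of functions of polynomial size that are effective limits of functions of $\A$. The size requirement concerns the limit only. The functions of $\LD$ may take values with exponentially many digits, and may be numerically unstable.

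\begin{theorem}[Functions over the reals]\label{th:main}
For functions from $\R^p\times\N^q$ to $\R$,
\[
\overline{\LD}=\overline{\LD_2}=\FPspace .
\]
\end{theorem}

On a compact domain even the size requirement disappears, and we get a Weierstrass theorem for polynomial space.

\begin{corollary}\label{cor:cube}
A function $F:[0,1]^p\to\R$ is computable in polynomial space if and only if there is $g\in\LD$ (equivalently, $g\in\LD_2$) with $|g(x,K)-F(x)|\le1/K$ for all $x\in[0,1]^p$ and all integers $K\ge1$.
\end{corollary}

Over the integers, dropping the size requirement gives the other usual notion of polynomial space, which \cite{BB23} leaves aside.

\begin{theorem}[Functions over the integers]\label{th:int}
A function $F:\N^q\to\N$ is everywhere within $1/4$ of a function of $\LD$ (equivalently, of $\LD_2$) if and only if it is computable in polynomial space, the output tape not being counted.
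\end{theorem}

Second, we determine the power of scalar equations. Write $\CH$ for the counting hierarchy, and $\FCH$ for the real functions computable in polynomial time with an oracle in $\CH$.

\begin{theorem}[Dimension one]\label{th:ch}
$\overline{\LD_1}=\FCH$. Hence dimension two is optimal in Theorem~\ref{th:main} if and only if $\CH\ne\Pspace$.
\end{theorem}

Theorem~\ref{th:main} is silent about time, and it still asks that the final approximations converge to a function of polynomial size. Our last result deals with both points. It uses three forms of the equation of a vector $f\in\R^3$ rotating around an axis $\omega$, where $\wedge$ is the cross product:
\begin{align}
\Delta f(t,y)&=\Delta\ell(t)\;\omega(f(t,y),t,y)\wedge\big(f(t,y)+f(t+1,y)\big),&t&\in\N,\label{eq:rotl}\\
\Delta f(t,y)&=\omega(t,y)\wedge\big(f(t,y)+f(t+1,y)\big),&t&\in\N,\label{eq:rotd}\\
\partial_tf(t,y)&=\omega(t,y)\wedge f(t,y),&t&\in\R.\label{eq:rotc}
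\end{align}
Let $\ROT^\ell$, $\ROT^\Delta$ and $\ROT^\partial$ be the closures of $\mathcal B$ under composition and, respectively, \eqref{eq:rotl}, \eqref{eq:rotd} and \eqref{eq:rotc}. The axis and the initial value are arbitrary functions already defined. Definition~\ref{def:lim} extends the effective limit to an operator $\Lim$ that applies to every function.

\begin{theorem}[Syntactic characterisations]\label{th:rot}
For functions from $\R^p\times\N^q$ to $\R$,
\[
\overline{\ROT^\ell}=\FPtime,\qquad \overline{\ROT^\Delta}=\overline{\ROT^\partial}=\FPspace .
\]
For each of these three algebras, $\Abar=\{\Lim(g):g\in\A\}$.
\end{theorem}

So every well-formed expression $\Lim(g)$ denotes a function of the class, and every function of the class has such an expression. No bound, stability estimate or rate of convergence has to be checked. The case of $\ROT^\partial$ gives a characterisation by continuous ODEs without the robustness hypothesis of \cite{BB24}.

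\begin{remark}
One cannot just delete the stability hypothesis from Theorem~\ref{th:old}, or add $\tanh$ to Theorem~\ref{th:main}. Counterexamples are given in Section~\ref{sec:proofs}.
\end{remark}

\paragraph{More on related works}
Over the integers, Vollmer and Wagner \cite{VW} described counting classes by summation schemes. Galota and Vollmer \cite{GV} described polynomial space functions as long products of $3\times3$ matrices supplied by a polynomial time machine; this is the closest predecessor of Theorem~\ref{th:int}. Antonelli and Skapinakis \cite{AS} recently gave discrete ODE schemes for the counting hierarchy and polynomial space over the integers, using the sign function and a base algebra for $\mathbf{AC}^0$. Our base has no sign function, no comparison and no access to bits.

Over the reals, Hoover \cite{Hoo} characterised polynomial time by arithmetic circuits, with a bound on the magnitude of intermediate values. Characterisations by polynomial vector fields are studied in \cite{BGP,BGGP,Bou26}. Polynomials of exponential degree are related to polynomial space in algebraic complexity \cite{KP}. We know of no earlier characterisation of $\FPspace$ over the reals by ODEs that makes no assumption on their solutions.

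Several of our tools are borrowed. The simulation of space uses Barrington's method \cite{Bar}, first applied to $\Pspace$ by Cai and Furst \cite{CF}. Versions for small matrix groups appear in \cite{BC,AMP,BIZ}. The simulation of time uses a Cantor encoding as in \cite{SS} and the barycentric technique of \cite{BB23}.

\paragraph{Organisation of the article}
Section~\ref{sec:concepts} contains the definitions and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:functions} constructs a few basic functions. Section~\ref{sec:convert} passes from relations on integers to real functions. Section~\ref{sec:sim} simulates Turing machines. Section~\ref{sec:proofs} derives the theorems and shows that some restrictions are necessary.

\section{Some concepts related to ODEs and computable analysis}\label{sec:concepts}

Functions have real arguments $x$ and integer arguments $m$, and $y$ stands for arguments of either sort. A vector or a matrix is in a class if its entries are. We write $\|\cdot\|$ for the maximum norm, and $|\cdot|$ for the Euclidean norm and its operator norm. The truth value of $R$ is $[R]\in\{0,1\}$. We put $\ell(0)=0$ and
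\[
r(u)=\frac1{1+u^2},\qquad \sat(u)=\min(1,\max(0,u)).
\]

In $\mathcal B$, the functions $\ell$ and $\#$ take and return integers, the functions $-$ and $x/2$ return reals, and the others exist in both sorts. An integer may be substituted for a real, but not conversely. Solutions of ODEs are of real sort. So in all our algebras the functions of integer sort are those built from integer variables by $0,1,+,\times,\ell,\#$. We call them \emph{terms}.

Terms are nondecreasing and computable in polynomial time. For each polynomial $P$, the function $2^{P(\ell(m_1)+\dots+\ell(m_q))}$ is bounded by a term. Also $a^{\ell(t)}\le a\#t$. Terms used as bounds are taken to be at least $1$. In estimates, $K$ and $J$ are positive integers.

\begin{definition}\label{def:classes}
A function $F(x,m)$ has \emph{polynomial size} if for some term $s$ we have $|F(x,m)|\le s(K,m)$ whenever $\|x\|\le K$. It has a \emph{polynomial modulus} if for some term $\mu$,
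\[
\|x\|,\|x'\|\le K\ \text{ and }\ \|x-x'\|\le 1/\mu(K,m)\quad\Longrightarrow\quad|F(x,m)-F(x',m)|\le1/K .
\]
Let $\C$ be $\Ptime$, $\CH$ or $\Pspace$. The class $\FC$ consists of the functions with both properties for which, given a dyadic vector $x$ and $m,K$ in binary, a dyadic number within $1/K$ of $F(x,m)$ is computable in polynomial time with an oracle in $\C$.
\end{definition}

This is the standard equivalent form of the definition by oracle machines \cite{Ko} used in \cite{BB23}. Each class $\FC$ is closed under composition. Recall that $\CH$ is the closure of $\Ptime$ under majority quantifiers over words of polynomial length, and that $\Ptime^{\C}=\C$ for our three classes.

\begin{definition}[Effective limit]
The function $F$ is the \emph{effective limit} of $g$ if
\[
|g(x,m,K)-F(x,m)|\le1/K\qquad\text{whenever }\|x\|\le K .
\]
We then call $g$ an \emph{approximant} of $F$. The class $\Abar$ consists of the functions of polynomial size with an approximant in $\A$.
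\end{definition}

In \cite{BB23} the range and the precision are given by two arguments $2^X$ and $2^n$. One passes between the two forms by taking $K=2^X2^n$, or $2^X=2^n=K\#1$. By the triangle inequality, each $\FC$ is closed under effective limits.

\begin{definition}[Total limit]\label{def:lim}
Given any function $g(x,m,K)$, let $\delta_n=g(x,m,2^{n+1})-g(x,m,2^n)$. Let $\delta_n'$ be the point of $[-2^{1-n},2^{1-n}]$ nearest to $\delta_n$, and let $\theta_n=\sat(2^{1-n}\|x\|-1)$. Put
\[
\Lim(g)(x,m)=g(x,m,1)+\sum_{n\ge0}\big(\theta_n\delta_n+(1-\theta_n)\delta_n'\big).
\]
\end{definition}

This is the familiar device of forcing a sequence to be Cauchy, adapted to an unbounded domain.

\begin{lemma}\label{lem:lim}
The series always converges. If $g$ has an effective limit, that limit is $\Lim(g)$. If $g\in\FC$, then $\Lim(g)\in\FC$.
\end{lemma}

\begin{proof}
Let $\|x\|\le K$. For $n\ge\ell(K)+2$ we have $\theta_n=0$, so these summands total at most $1/K$ in absolute value. If $g\in\FC$, the sum of the first $\ell(K)+2$ summands is a function of $(x,m,K)$ in $\FC$. This proves the first and last claims.

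Suppose that $g$ has an effective limit. If $\|x\|\le2^n$, then $|\delta_n|\le2^{1-n}$ and $\delta'_n=\delta_n$. Otherwise $\theta_n=1$. So the $n$th summand is always $\delta_n$, and the series telescopes.
\end{proof}

Finally we solve one step of \eqref{eq:rotl} and \eqref{eq:rotd}. Let $\hat\omega$ be the skew-symmetric matrix of $v\mapsto\omega\wedge v$. The equation $v'-v=\omega\wedge(v+v')$ has the unique solution $v'=Q(\omega)v$, where
\[
Q(\omega)=(I-\hat\omega)^{-1}(I+\hat\omega)=2(I-\hat\omega)^{-1}-I
\]
is the Cayley transform. It is the rotation around $\omega$ by the angle $2\arctan|\omega|$, and it is a rational function of $\omega$. Let $e_1,e_2,e_3$ be the standard basis. As $|(I-\hat\omega)^{-1}|\le1$,
\begin{equation}\label{eq:cayley}
|Q(\omega)-Q(\omega')|\le2|\omega-\omega'|,\qquad Q(ue_3)e_1=\big(2r(u)-1,\ 2u\,r(u),\ 0\big).
\end{equation}
The solution of \eqref{eq:rotl} is $f(t,y)=v_{\ell(t)}$, where $v_0=f(0,y)$ and $v_{i+1}=Q(\omega(v_i,2^i-1,y))v_i$. All three rotation equations have a unique solution, defined for all $t$ and of constant norm.

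\section{On the complexity of solving the equations}\label{sec:upper}

\subsection{Arbitrary linear ODEs}

An unstable equation cannot be solved with rounded values. We therefore compute exactly, and produce the bits of a number on demand instead of storing them.

Let $\C$ be $\CH$ or $\Pspace$. A function $a:\N^k\to\Z[\frac12]$ is \emph{$\C$-definable} if there is a term $E$ such that $|a(w)|<2^{E(w)}$, the number $2^{E(w)}a(w)$ is an integer, and the sign of this integer and the $j$th bit of its absolute value are decidable in $\C$, with $w$ and $j$ in binary. Any larger term can replace $E$. We use the following known result.

\begin{proposition}[\cite{HAB,ABKM,Bur,Bor}]\label{prop:known}
Let $a(t,w)$ be $\C$-definable and let $T(w)$ be a term. Then $\sum_{t<T(w)}a(t,w)$ and $\prod_{t<T(w)}a(t,w)$ are $\C$-definable. For $\C=\Pspace$, the same holds for ordered products of square matrices of a fixed size.
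\end{proposition}

The common denominator $2^{E(T(w),w)}$ reduces this to integers. For $\CH$ it is then \cite[Theorem 3.10]{Bur}, the exponential-size form of the fact that iterated addition and multiplication are in uniform $\mathbf{TC}^0$ \cite{HAB}; see also \cite{ABKM}. For $\Pspace$, these operations, including iterated matrix multiplication, are in uniform $\mathbf{NC}^2$. On inputs of exponential length the circuits have polynomial depth, and are evaluated in polynomial space \cite{Bor}.

\begin{lemma}\label{lem:exact}
Let $g\in\LD$ and $\C=\Pspace$, or let $g\in\LD_1$ and $\C=\CH$.
\begin{enumerate}
\item There is a term $D$ such that $g(\cdot,m)$ is a polynomial of degree at most $D(m)$.
\item If $a$ is a tuple of $\C$-definable functions and $\tau$ a tuple of terms, then $g(a(w),\tau(w))$ is $\C$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the definition of $g$. Both claims hold for $\mathcal B$. They are preserved by composition, because only terms are substituted for integer arguments.

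Let $f$ solve $\Delta f=Af+b$, and write $M_t=I+A(t,y)$. Then
\begin{equation}\label{eq:explicit}
f(T,y)=M_{T-1}\cdots M_0\,f(0,y)+\sum_{u<T}M_{T-1}\cdots M_{u+1}\,b(u,y).
\end{equation}
If a term $D$ bounds the degrees of $A$, $b$ and $f(0,\cdot)$, then $(T+1)D(T,m)$ bounds the degree of \eqref{eq:explicit}, as terms are nondecreasing.

Now substitute $a(w)$ and $\tau(w)$ for the arguments. By induction, $M_t$ and $b(t,y)$ are definable as functions of $(t,w)$, and $f(0,y)$ is definable. The matrix that equals $M_t$ for $t>u$ and $I$ otherwise is definable as a function of $(t,u,w)$. Proposition~\ref{prop:known} applies to the products in \eqref{eq:explicit} and then to the sum. In dimension one, only scalar products occur.
\end{proof}

Exact evaluation gives the values at dyadic points, but says nothing about continuity. The key observation is that the modulus comes from the size of the limit alone.

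\begin{proposition}\label{prop:upperLD}
$\overline{\LD}\subseteq\FPspace$ and $\overline{\LD_1}\subseteq\FCH$.
\end{proposition}

\begin{proof}
Let $F$ have a size bound $s$ and an approximant $g$. On $[-3K,3K]^p$, the polynomial $g(\cdot,m,3K)$ is bounded by $\sigma=s(3K,m)+1$, and its degree is at most a term $D$. Markov's inequality states that a univariate polynomial $P$ of degree at most $D$ satisfies $\max|P'|\le D^2\max|P|/c$ on $[-c,c]$. Applying it in each variable, we get for $\|x\|,\|x'\|\le K$
\[
|F(x,m)-F(x',m)|\le\frac2{3K}+\frac{pD^2\sigma}{3K}\|x-x'\| .
\]
So $\mu=pD^2\sigma+1$ is a polynomial modulus.

Given a dyadic vector $x$, let $K'=2K+\lceil\|x\|\rceil$. Write each coordinate of $x$ as $(w_1-w_2)2^{-w_3}$, which is a definable function of $w$. By Lemma~\ref{lem:exact}, an oracle in $\C$ gives the sign and any bit of $g(x,m,K')$. This number has absolute value at most $s(K',m)+1$. Hence polynomially many bits determine it within $1/(2K)$, and so determine $F(x,m)$ within $1/K$.
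\end{proof}

\subsection{Rotation ODEs}

\begin{lemma}\label{lem:perturb}
Let $f$ and $\tilde f$ both solve \eqref{eq:rotd}, or both solve \eqref{eq:rotc}, with axes $\omega$ and $\tilde\omega$. If $|\omega-\tilde\omega|\le\delta$ between times $0$ and $t$, then
\[
|f(t)-\tilde f(t)|\le|f(0)-\tilde f(0)|+2\delta\,|t|\,|f(0)| .
\]
\end{lemma}

\begin{proof}
Put $v=f-\tilde f$. In the discrete case, $v(t+1)=Q(\tilde\omega)v(t)+(Q(\omega)-Q(\tilde\omega))f(t)$, and we use \eqref{eq:cayley}. In the continuous case, $\partial_tv=\tilde\omega\wedge v+(\omega-\tilde\omega)\wedge f$. The flow of the homogeneous part consists of isometries, and we use variation of constants.
\end{proof}

\begin{proposition}\label{prop:upperROT}
$\ROT^\ell\subseteq\FPtime$ and $\ROT^\Delta\cup\ROT^\partial\subseteq\FPspace$.
\end{proposition}

\begin{proof}
We show that $\FPspace$ is closed under \eqref{eq:rotd} and \eqref{eq:rotc}. The solution has polynomial size, as its norm is constant. It has a polynomial modulus by Lemma~\ref{lem:perturb} and, when $t$ is real, by $|\partial_tf|\le|\omega||f|$. In the discrete case we perform the steps one after the other, reusing space. Each exact step is an isometry, so the rounding errors only add up, and polynomially many bits suffice. In the continuous case we first replace $\omega$ by a step function. By the modulus of $\omega$ and Lemma~\ref{lem:perturb}, a number of pieces bounded by a term is enough. The flow on each piece is an explicit rotation, and we proceed as before.

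For $\ROT^\ell$, we show by induction that each function is in $\FPtime$ and is Lipschitz on $\|x\|\le K$, with a constant bounded by a term in $K,m$. Only \eqref{eq:rotl} needs an argument. The vectors $v_i$ stay in a ball whose radius is bounded by a term. On the ball of radius one larger, the steps $(v,x)\mapsto Q(\omega(v,2^i-1,x,m))v$ with $i<\ell(t)$ have a common Lipschitz constant bounded by a term $L$. So an error $\delta$ in $v_0$, in $x$ and in each step causes a final error of at most $\delta\,(2L+1)^{\ell(t)}\le\delta\,((2L+1)\#t)$, as long as this is at most $1$. This gives the Lipschitz bound. It also shows that the $\ell(t)$ steps can be computed with polynomially many bits.
\end{proof}

\section{Some results about basic functions}\label{sec:functions}

From now on, $\A$ is one of $\LD_1$, $\LD_2$, $\ROT^\ell$, $\ROT^\Delta$, $\ROT^\partial$. By Section~\ref{sec:upper}, all functions of $\Abar$ have a polynomial modulus. Functions of $\A$ of polynomial size belong to $\Abar$.

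We write $G(x,m,J)=F(x,m)+O^*(1/J)$ if there is a term $s$ such that the difference is at most $s(K,m)/J$ in absolute value whenever $\|x\|\le K$ and $J\ge s(K,m)$.

\begin{lemma}\label{lem:closure}
The class $\Abar$ is closed under composition and effective limits. If $G\in\Abar$ and $G=F+O^*(1/J)$, then $F\in\Abar$. Moreover, $\overline{\ROT^\Delta}$ is closed under \eqref{eq:rotd}, and $\overline{\ROT^\partial}$ under \eqref{eq:rotc}.
\end{lemma}

\begin{proof}
All these operations preserve polynomial size. Let $F,G$ have approximants $f,g$, let $\mu$ be a modulus of $F$, and let $s$ be a size bound for $G$. To approximate $F(G(x,m),\tau(m))$, take
\[
f\big(g(x,m,K_2),\tau(m),K_1\big),\qquad K_1=2K+s(K,m)+1,\quad K_2=K+\mu(K_1,\tau(m)).
\]
Replacing $f$ by $F$, and then $g$ by $G$, costs at most $1/K_1$ each time.

If $F$ is the effective limit of $G$, then $g(x,m,2K,2K)$ is an approximant of $F$. If $G=F+O^*(1/J)$ with the term $s$, then $F$ is the effective limit of $G(x,m,Ks(K,m))$. For the last claim, solve the equation with the axis and the initial value replaced by their approximants at precision $J$. By Lemma~\ref{lem:perturb}, the error is $O^*(1/J)$.
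\end{proof}

We use this lemma without further mention. The \emph{time sort} of $\A$ is $\R$ for $\ROT^\partial$, and $\N$ for the other algebras.

\begin{proposition}\label{prop:sum}
We have $r\in\Abar$. If $\A\ne\ROT^\ell$, and $F(u,y)\in\Abar$ with $u$ of the time sort, then the function $(T,y)\mapsto\sum_{u=0}^{T-1}F(u,y)$, with $T\in\N$, is in $\Abar$.
\end{proposition}

\begin{proof}
\emph{Linear ODEs.} If $g$ is an approximant of $F$, solving $\Delta f(u)=g(u,y,K(T+1))$ from $f(0)=0$ gives an approximant of the sum.

The equation $\Delta f=-f/2$ gives $\eta=2^{-\ell(1+K^2)}$, and $1/\eta=(1+K^2)\#1$ is a term. The solution of $\Delta f=\eta\,(1-(1+x^2)f)$ with $f(0)=0$ is
\[
f(t)=r(x)\big(1-(1-\eta(1+x^2))^t\big).
\]
For $|x|\le K$ and $t=K/\eta$, it is within $(1-\eta)^t\le e^{-K}\le 1/K$ of $r(x)$.

\emph{Discrete rotations.} One step of either discrete scheme gives $r$, by \eqref{eq:cayley}. Put $\varepsilon=r(J)$, so that $1/\varepsilon$ is a term. Equation \eqref{eq:rotd} with axis $\varepsilon F(u,y)e_3$ and initial value $e_1$ gives
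\[
\frac{f_2(T)}{2\varepsilon}=\frac1{2\varepsilon}\sin\Big(2\sum_{u<T}\arctan(\varepsilon F(u,y))\Big)=\sum_{u<T}F(u,y)+O^*(1/J).
\]
Here we used the inequalities, valid for all real $a$,
\begin{equation}\label{eq:small}
|\sin a-a|\le a^2,\qquad|\arctan a-a|\le a^2 .
\end{equation}

\emph{Continuous rotations.} The axis $F(t,y)e_3$ gives the sine and the cosine of $\int_0^tF$. In particular $\sin$ and $\cos$ are in $\A$. Let $\Omega(t,u)$ be the flow for the constant axis $(u,1,0)$, and put $\lambda=\sqrt{1+u^2}$. Its entries are in $\A$, and Rodrigues' formula gives
\[
\Omega_{33}=\cos\lambda t,\qquad\Omega_{32}=\frac u\lambda\sin\lambda t,\qquad1-\Omega_{11}=r(u)(1-\cos\lambda t).
\]
This provides a small number:
\[
\varepsilon(J)=2\big(\Omega_{32}(1,J)\cos J-\Omega_{33}(1,J)\sin J\big)=2\sin\big(\sqrt{1+J^2}-J\big)+O(J^{-2})=\frac1J+O(J^{-2}).
\]
Since $J\sin(\varepsilon(J)\int_0^tF)=\int_0^tF+O^*(1/J)$, the class $\Abar$ is closed under integration. Since $\varepsilon(J)\int_0^J(1-\Omega_{11}(t,u))\,dt=r(u)+O(1/J)$, it contains $r$. It therefore contains the constant $\pi=4\int_0^1r$ and the kernel $k_J(t)=J\,r(J\sin\pi t)$.

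This kernel is positive and has period $1$. Its integral over a period is $J/\sqrt{1+J^2}\in[1-J^{-2},1]$. At distance at least $\delta$ from $\Z$, it is at most $1/(4J\delta^2)$. Suppose that on $[-1,T]$ the function $F(\cdot,y)$ is bounded by $\sigma$ and varies by at most $\eta$ over distance $\delta$. Then
\[
\Big|\int_{-1/2}^{T-1/2}F(t,y)k_J(t)\,dt-\sum_{u<T}F(u,y)\Big|\le T\Big(\eta+\frac\sigma{2J\delta^2}+\frac\sigma{J^2}\Big).
\]
As $F$ has polynomial size and modulus, we can choose terms for $1/\delta$ and then for $J$ that make this at most $1/K$ whenever the real parameters are bounded by $K$.
\end{proof}

\begin{corollary}\label{cor:inv}
If $W\in\Abar$ never vanishes and $1/W$ has polynomial size, then $1/W\in\Abar$. In particular, $\Abar$ contains the rational constants.
\end{corollary}

\begin{proof}
We have $|J^2W\,r(JW)-1/W|=r(JW)/|W|\le|W|^{-3}J^{-2}$.
\end{proof}

\section{Converting relations on integers to real functions}\label{sec:convert}

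We start with a discretisation, which will serve for time as well as for space. Let $F\in\FC$ have a size bound $s$ and a modulus $\mu$. Let $N=N(m,K)$ be a term, positive for $K\ge1$, and put $\sigma=s(4K,m)+1$. Consider the grid points $\xi_i=i/N-(K,\dots,K)$ for $i\in\N^p$. Approximating $F$ within $1/(8K)$ and rounding, we obtain a total function $V(i,m,K)\in\N$, computable in polynomial time with an oracle in $\C$, such that
\begin{equation}\label{eq:grid}
\big|r(4K)\,V(i,m,K)-\sigma-F(\xi_i,m)\big|\le\frac1{4K}\qquad\text{whenever }\|\xi_i\|\le4K .
\end{equation}

In the rest of this section, $\A\ne\ROT^\ell$.

\begin{definition}
A function $h:\N^k\to\Z$ is \emph{representable} if there is $H\in\Abar$, with $k$ arguments of the time sort and one integer argument, such that $|H(u,K)-h(u)|\le1/K$ for all $u\in\N^k$ with $\|u\|\le K$. A relation $R$ is representable if $[R]$ is.
\end{definition}

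\begin{lemma}\label{lem:CH}
Every relation in $\CH$ is representable.
\end{lemma}

\begin{proof}
Polynomials with integer coefficients are representable, and so are integer linear combinations of representable functions. Representable functions are bounded by terms. If $H$ represents $h$, we have two more constructions.
\begin{itemize}
\item The function $r(2K\,H(u,4K^2))$ represents $[h=0]$. Indeed, the argument of $r$ has absolute value at most $1/(2K)$ if $h(u)=0$, and at least $K$ otherwise.
\item Suppose that $h(v,u)=0$ for $v\ge\tau(u)$, where $\tau$ is a term. Put $S=\tau(K,\dots,K)+1$. Then $\sum_{v<S}H(v,u,KS)$ represents $\sum_vh(v,u)$.
\end{itemize}
Hence representable relations are closed under negation, and under conjunction, which is the test $[R]+[R']-2=0$. Representable functions can be compared, as $[h<h']=\sum_v[h+v+1-h'=0]$. Counting witnesses then gives bounded quantifiers. So every $\Delta_0$ relation is representable, that is, every relation defined from $0,1,+,\times,=,<$ with quantifiers bounded by polynomials.

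By theorems of Bennett and Wrathall, every relation decidable in linear time by a multitape Turing machine, on binary inputs, is $\Delta_0$; see \cite{Wra} and \cite[Section V.2]{HP}. Let a machine decide $R$ in polynomial time. Let $R'(v,u)$ say that $v=2^j$ for some $j$, and that the machine accepts $u$ in exactly $j$ steps. Then $R'$ is decidable in linear time, it is false when $v$ exceeds a suitable term in $u$, and $[R(u)]=\sum_v[R'(v,u)]$. So all relations in $\Ptime$ are representable.

Finally, a majority quantifier over $R(v,u)$ compares the number of $v$ satisfying $B(v,u)$ and $R(v,u)$ with the number satisfying $B(v,u)$ and not $R(v,u)$. Here $B\in\Ptime$ says that the length of $v$ is at most a given polynomial in the length of $u$. So majority quantifiers preserve representability.
\end{proof}

We now interpolate the values on the grid by Shepard's method \cite{She}.

\begin{proposition}\label{prop:interp}
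Let $\C$ be $\CH$ or $\Pspace$. If every relation in $\C$ is representable, then $\FC\subseteq\Abar$. In particular, $\FCH\subseteq\Abar$.
\end{proposition}

\begin{proof}
Let $F\in\FC$. Use \eqref{eq:grid} with $N=\rho\,\mu(4K,m)$, where $\rho=40(p+1)K\sigma$. The function $V=\sum_v[v<V]$ is representable, say by $H$. For $i\in\{0,\dots,2KN\}^p$, put
\[
u_j=N(x_j+K),\qquad w_i=\prod_{j=1}^pr(u_j-i_j),\qquad
G(x,m,K)=r(4K)\,\frac{\sum_iw_iV(i,m,K)}{\sum_iw_i}-\sigma .
\]
The denominator is in $\Abar$ and is at least $w_0$, so Corollary~\ref{cor:inv} applies to it. In the numerator, replace $V$ by $H(i,m,K,\,J+2KN+K+\sum_jm_j)$. The result is in $\Abar$, and the error is at most $(2KN+1)^p/J$. Hence $G\in\Abar$.

Let $\|x\|\le K$, so that $0\le u_j\le2KN$. In one coordinate, the sum of all the $r(u_j-i_j)$ is at least $r(1/2)=4/5$. The sum of those with $|u_j-i_j|>\rho$ is at most $2\sum_{n\ge\rho}n^{-2}\le4/\rho$. So the indices with $\|u-i\|>\rho$ carry a fraction at most $5p/\rho$ of the total weight. For the other indices, $\|x-\xi_i\|\le1/\mu(4K,m)$. Together with \eqref{eq:grid}, this gives
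\[
|G(x,m,K)-F(x,m)|\le\frac1{4K}+\frac1{4K}+2\sigma\,\frac{5p}\rho\le\frac1K .
\]
Thus $F$ is the effective limit of $G$.
\end{proof}

\section{Simulating Turing machines}\label{sec:sim}

\subsection{Polynomial space, with linear equations}

Let $\Gamma$ be a group of matrices. Call $\alpha\in\Gamma$ \emph{conjunctive} if $\alpha^{-1}$ is conjugate to $\alpha$, and there are conjugates $\alpha_1,\dots,\alpha_k$ of $\alpha$ and indices $j_1,\dots,j_k\in\{1,2\}$ such that
\[
\alpha^{a_1a_2}=\alpha_1^{a_{j_1}}\cdots\alpha_k^{a_{j_k}}\qquad\text{for all }a_1,a_2\in\{0,1\}.
\]

\begin{lemma}\label{lem:gadget}
Write $U(c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$. Then $U(1)$ is conjunctive in $\mathrm{GL}_2(\Q)$. The half-turn around $e_3$ is conjunctive in the group of rotations of $\R^3$ with algebraic entries.
\end{lemma}

\begin{proof}
For rational $c\ne0$, the matrix $U(c)$ and its transpose are conjugate to $U(1)$. These matrices generate $\mathrm{SL}_2(\Q)$, so $D=\operatorname{diag}(2,\frac12)$ and $D^{-1}$ are products of them. Raising a product to a power $a\in\{0,1\}$ is the same as raising each factor to that power. It remains to check that $D^aU(\frac13)^bD^{-a}U(-\frac13)^b=U(1)^{ab}$, which follows from $DU(c)D^{-1}=U(4c)$.

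The half-turn $\alpha$ around $e_3$ is its own inverse. It is conjugate to the half-turns $\beta$ and $\gamma$ around $e_1$ and $e_1+e_2$. As $\beta\gamma$ is a quarter-turn around $e_3$, we have $\beta^a\gamma^b\beta^a\gamma^b=\alpha^{ab}$.
\end{proof}

The next lemma is the argument of \cite{Bar,CF}. We give the proof because our groups are infinite and we need control of the partial products.

\begin{lemma}\label{lem:barrington}
Let $\alpha$ be conjunctive in $\Gamma$, and let $R\in\Pspace$. There are a finite set $S\subset\Gamma$, terms $T$ and $B$, and a polynomial time map $(t,u)\mapsto M(t,u)\in S$ such that the products $P(t,u)=M(t-1,u)\cdots M(0,u)$ satisfy
\[
P(t,u)=\alpha^{[R(u)]}\ \text{ for }t\ge T(u),\qquad|P(t,u)^{\pm1}|\le B(u)\ \text{ for all }t .
\]
\end{lemma}

\begin{proof}
Write $\alpha^{1-a_1a_2}=\alpha\,(\alpha^{-1})^{a_1a_2}$ and expand all conjugates. This gives constants $c_0,\dots,c_k\in\Gamma$ with
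\begin{equation}\label{eq:nand}
\alpha^{1-a_1a_2}=c_0\,\alpha^{a_{j_1}}c_1\cdots\alpha^{a_{j_k}}c_k .
\end{equation}
Let $S=\{I,\alpha,c_0,\dots,c_k\}$.

Polynomial space equals alternating polynomial time \cite{CKS}. So $R(u)$ is equivalent to a formula $\exists b_1\forall b_2\cdots\forall b_n\,R_0(u,b)$ over bits $b_i$, where $R_0\in\Ptime$ and $n$ is even and polynomial in the length of $u$. This is the value of the complete binary tree of NAND gates of depth $n$ with leaves $[R_0(u,b)]$.

Attach a word over $S$ to each node. A leaf of value $a$ receives the letter $\alpha^a$. A node whose children have the words $W_1,W_2$ receives $c_0W_{j_1}c_1\cdots W_{j_k}c_k$. By \eqref{eq:nand}, the word of a node of value $a$ has product $\alpha^a$. Let $M(0,u),M(1,u),\dots$ be the letters of the word of the root, read from right to left, followed by identities.

The length of a word depends only on the height of its node, and is at most $(2k+1)^n$. So $M(t,u)$ is found in polynomial time by descending the tree. A suffix of the word of the root splits into at most $2k+1$ constants and complete words at each level. Each of these has its product in $S$. Thus $P(t,u)$ is a product of at most $(2k+1)(n+1)$ elements of $S$, which gives the bound $B$.
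\end{proof}

\begin{proposition}\label{prop:space}
If $\A$ is $\LD_2$, $\ROT^\Delta$ or $\ROT^\partial$, then $\FPspace\subseteq\Abar$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:interp}, we already have $\FPtime\subseteq\Abar$, and it suffices to represent each $R\in\Pspace$. We use Lemmas~\ref{lem:gadget} and~\ref{lem:barrington}.

\emph{Linear ODEs.} Take $\alpha=U(1)$. The entries of $M$ are in $\FPtime$, so there is a matrix $\tilde M(t,u,J)$ in $\A$ with $|\tilde M-M|\le2/J$. The equation $\Delta f=(\tilde M-I)f$ has dimension two and gives the columns of $\tilde P(t)=\tilde M(t-1)\cdots\tilde M(0)$. Write
\[
P(t+1)^{-1}\tilde M(t)P(t)=I+E_t,\qquad\text{so that }|E_t|\le2B^2/J .
\]
Then $\tilde P(T)=P(T)(I+E_{T-1})\cdots(I+E_0)$. For $J=4TB^3K$ we get
\[
|\tilde P(T)-P(T)|\le B\big((1+2B^2/J)^T-1\big)\le4TB^3/J=1/K .
\]
So the upper right entry of $\tilde P(T)$ is an approximant of $[R]$, and $[R]\in\Abar$.

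\emph{Discrete rotations.} Take for $\alpha$ the half-turn around $e_3$. Each element of $S$ is a rotation by an angle $\varphi\in[0,\pi]$ around a unit vector $\nu$, and it equals $Q(\tan(\varphi/4)\nu)^2$. These finitely many constants are computable in polynomial time. Let $\omega(t,u)$ be the vector $\tan(\varphi/4)\nu$ associated with $M(\lfloor t/2\rfloor,u)$. Then $\omega\in\FPtime\subseteq\Abar$. The solution of \eqref{eq:rotd} from $e_1$ is in $\Abar$, and $f_1(2T(u),u)=1-2[R(u)]$.

\emph{Continuous rotations.} Let $\vartheta(i,v)$ be the vector $\varphi\nu$ associated with $M(i,v)$, and let $\Lambda(z)=\max(0,1-2|z|)$. For real $t$ and $u$, put
\[
\omega(t,u)=\sum_{i,v}2\Lambda\big(t-i-\tfrac12\big)\prod_j\Lambda(u_j-v_j)\;\vartheta(i,v),
\]
where $i$ and the $v_j$ range over $\N$. At each point at most one summand is nonzero. The function $\omega$ is bounded, Lipschitz and in $\FPtime$, hence in $\Abar$. When the $u_j$ are in $\N$, the flow of \eqref{eq:rotc} from time $i$ to time $i+1$ is $M(i,u)$. So if $f$ is the solution from $e_1$, the function $\frac12\big(1-f_1(T(K,\dots,K),u)\big)$ represents $R$.
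\end{proof}

\subsection{Polynomial time, with rotations along the length}

In this subsection, $\A=\ROT^\ell$. Call a sequence $z_i(y)$ \emph{available} if $(t,y)\mapsto z_{\ell(t)}(y)$ is in $\Abar$. We show that a scalar iteration can be run on a very short arc of a circle.

\begin{lemma}\label{lem:iterate}
Let $G(y)$ and $H(z,t,y)$ be in $\Abar$. Suppose that $H$ is Lipschitz in $z\in\R$, with a constant of polynomial size in $(t,y)$. Then the sequence $z_0=G(y)$, $z_{i+1}=H(z_i,2^i-1,y)$ is available.
\end{lemma}

\begin{proof}
Put $n=\ell(t)$, and let $K$ bound the real parameters. Choose a term $L$ bounding the Lipschitz constants of the first $n$ steps. As $|z_{i+1}|\le L|z_i|+|H(0,2^i-1,y)|$, some term $B$ bounds $|z_0|,\dots,|z_n|$.

Let $g,h$ be approximants of $G,H$ at precision $J$, and let $\varepsilon=r(J)\le1/J$. Apply \eqref{eq:rotl} with
\[
f(0)=Q(\varepsilon g\,e_3)e_1,\qquad\omega=\varepsilon\,\big(h(\hat z,t,y,J)-\hat z\big)e_3,\qquad\text{where }\hat z=\frac{f_2}{2\varepsilon}.
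\]
These functions are in $\A$. We omit the other arguments of $h$. After $i$ steps we have $f=(\cos2\varepsilon a_i,\sin2\varepsilon a_i,0)$ and $\hat z_i=\sin(2\varepsilon a_i)/(2\varepsilon)$, where
\[
a_0=\varepsilon^{-1}\arctan(\varepsilon g),\qquad a_{i+1}=a_i+\varepsilon^{-1}\arctan\big(\varepsilon(h(\hat z_i)-\hat z_i)\big).
\]
Let $\eta_i=|a_i-z_i|$, and assume $J\ge K+100B^2(n+1)L^{n+2}$. We claim that $\eta_i\le42B^2(i+1)L^{i+1}/J$ for $i\le n$.

By \eqref{eq:small}, $\eta_0\le5B^2/J$. Suppose the claim holds for $i$. Then $|a_i|\le2B$, so \eqref{eq:small} gives $|\hat z_i-a_i|\le8B^2/J$. Hence $|\hat z_i-z_i|\le1/L$ and $|\hat z_i|\le2B\le J$. For $i<n$, it follows that
\[
|h(\hat z_i)-z_{i+1}|\le1/J+L(\eta_i+8B^2/J)\le2,\qquad|h(\hat z_i)-\hat z_i|\le5B .
\]
Using \eqref{eq:small} again,
\[
\eta_{i+1}\le|h(\hat z_i)-z_{i+1}|+|a_i-\hat z_i|+25B^2/J\le L\eta_i+42LB^2/J .
\]
This proves the claim. Therefore $\hat z_n=z_n+O^*(1/J)$.
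\end{proof}

In particular, $c^i$ is available for rational $c$. Since $\ell(2^i-1)=i$, the partial sums of an available sequence are available.

\begin{corollary}\label{cor:affine}
The class $\Abar$ contains $|x|$. Hence it contains every continuous piecewise affine function on $\R$ with finitely many pieces and rational data.
\end{corollary}

\begin{proof}
Iterate the $2$-Lipschitz map $z\mapsto2z\,r(z)$ from $z_0=x\,r(K)$. For $|x|\le K$, the duplication formula gives $z_i=\tanh(2^i\operatorname{artanh}z_0)$. With $c=2^ir(K)$, we get $0\le|x|-xz_i\le2|x|e^{-2c|x|}\le1/c$. This is at most $1/K$ for $i=\ell(K(1+K^2))$.
\end{proof}

\begin{lemma}\label{lem:tm}
Let $V:\N^k\to\N$ be computable in polynomial time. There is $\Phi:\R^k\times\N\to\R$ in $\Abar$ such that $\Phi(u,B)=V(\lfloor u_1\rfloor,\dots,\lfloor u_k\rfloor)$ whenever $B\ge1$ and each $u_j$ lies in $[0,B]$ and has fractional part at most $3/4$.
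\end{lemma}

\begin{proof}
\emph{Digits.} Put $n=\ell(B)$ and $d(z)=\sat(1+2^{n+2}(z-\frac12))$. Iterate $z\mapsto2z-d(z)$ from $2^{-n}u_j$. For $i<n$, the fractional part of $2^{i-n}u_j$ is either at least $\frac12$ or at most $\frac12-2^{i-n-2}$, by the hypothesis on $u_j$. By induction, the $i$th iterate is this fractional part, and $d$ maps it to its first binary digit. So the $n$ digits of $\lfloor u_j\rfloor$ are the first $n$ values of an available sequence.

\emph{Configurations.} Take a one-tape machine that computes $V$ from the concatenation of $k$ blocks of $n$ digits. It starts on the blank cell $1$, with the input written from cell $2$ on. When it halts, the tape holds only the digits of the result, least significant first, from cell $1$ on, and the configuration no longer changes. We may assume that it never goes left of cell $1$. Choose a term $T(B)$ such that $S=\ell(T)\ge kn+3$, and the machine halts within $S$ steps and visits only the cells $1,\dots,S-2$.

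Include the head and the state in the symbol of the scanned cell. Let $c_{aS+i}$ be the symbol of cell $i$ at time $a$, for $0\le i<S$. Cells $0$ and $S-1$ are always blank. So the local transition rule $\phi$ of the machine satisfies
\[
c_{j+S+1}=\phi(c_j,c_{j+1},c_{j+2})\qquad\text{for all }j\ge0 .
\]
Identify the symbols with the even digits of an even base $b$, the blank being $0$. Put $z_j=\sum_{i=0}^Sc_{j+i}b^{-i-1}$. The number $z_0$ is an affine combination of the input digits, obtained from $k$ partial sums of available sequences. So it is given by a function of $(u,B)$ in $\Abar$.

\emph{Steps.} Each triple $(c_j,c_{j+1},c_{j+2})$ confines $z_j$ to a closed interval of length $b^{-3}$. These intervals are pairwise disjoint, since the digits are even. Hence every rational-valued function of the triple is a fixed function of $z_j$ of the kind given by Corollary~\ref{cor:affine}. So Lemma~\ref{lem:iterate} applies to the recurrence
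\[
z_{j+1}=bz_j-c_j+b^{-S-1}\phi(c_j,c_{j+1},c_{j+2}).
\]
As $\ell(T\#T)=S^2+1$, we obtain $z_{S^2+1}$, whose first symbol is cell $1$ of the final configuration. Restarting from there, the sequence $i\mapsto z_{S^2+1+i}$ is available. Let $\psi$ be piecewise affine, with $\psi(z_j)=1$ if $c_j$ carries the digit $1$ and $\psi(z_j)=0$ otherwise. Take $\Phi=\sum_{i<S}2^i\psi(z_{S^2+1+i})$.
\end{proof}

\begin{proposition}\label{prop:time}
$\FPtime\subseteq\overline{\ROT^\ell}$.
\end{proposition}

\begin{proof}
Let $F\in\FPtime$. Use \eqref{eq:grid} with $N=\mu(4K,m)$, and apply Lemma~\ref{lem:tm} to $V$. Put $u_j=N(x_j+K)$ and $B=2KN+K+\sum_jm_j+1$.

Let $n=\ell(2B)$. For $0\le v\le B$, the $n$th iterate of the tent map $z\mapsto1-|2z-1|$ from $2^{1-n}v$ is $2\dist(v,\Z)$. So a function of $(v,B)$ in $\Abar$ agrees on $[0,B-\frac18]$ with
\[
w(v)=\sat\big(4\dist(v+\tfrac18,\Z)-\tfrac12\big).
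\]
We have $w(v)+w(v+\frac12)=1$, and $w(v)=0$ if the fractional part of $v$ is at least $3/4$. Therefore some $G\in\Abar$ satisfies, for $\|x\|\le K$,
\[
G(x,m,K)=r(4K)\sum_{\kappa\in\{0,1/2\}^p}\Big(\prod_{j=1}^pw(u_j+\kappa_j)\Big)\Phi(u+\kappa,m,K,B)-\sigma .
\]
The weights are nonnegative and sum to $1$. If the weight of $\kappa$ is not zero, then $\Phi$ returns $V(i,m,K)$ with $i=\lfloor u+\kappa\rfloor$, and $\|\xi_i-x\|\le1/N$. By \eqref{eq:grid} and the choice of $N$, we get $|G(x,m,K)-F(x,m)|\le1/(2K)$.
\end{proof}

\section{Proofs and limits of the main statements}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:ch}]
Propositions~\ref{prop:space} and~\ref{prop:upperLD} give
\[
\FPspace\subseteq\overline{\LD_2}\subseteq\overline{\LD}\subseteq\FPspace .
\]
Propositions~\ref{prop:interp} and~\ref{prop:upperLD} give $\overline{\LD_1}=\FCH$. If $\CH=\Pspace$, then $\FCH=\FPspace$ by definition. The converse follows by considering characteristic functions.
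\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
If $F$ is computable in polynomial space, apply Theorem~\ref{th:main} to $F(\sat x_1,\dots,\sat x_p)$. Conversely, if $g$ exists, then $F$ is within $1$ of the polynomial $g(\cdot,1)$, so it is bounded. The proof of Proposition~\ref{prop:upperLD} then applies, with Markov's inequality on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
If $g\in\LD$ is within $1/4$ of $F$, then $F=\lfloor g+\frac12\rfloor$. By Lemma~\ref{lem:exact}, the bits of $F(m)$ can be printed one at a time in polynomial space.

Conversely, let $F$ be computable in polynomial space. Then $F(m)$ has at most $S(m)$ bits for some term $S$, and its $j$th bit is decidable in $\Pspace$. Put $E=S(m)+2$. Theorem~\ref{th:main} gives a function $z(j,m)$ in $\LD_2$ that is within $1/(4E)$ of this bit. Powers $a^t$ solve $\Delta f=(a-1)f$, so $z'=1-(1-z^E)^E$ is in $\LD_2$. If the bit is $1$, then $|1-z^E|\le e^{1/4}-1<\frac12$. If it is $0$, then $|z'|\le2E(4E)^{-E}$. In both cases $z'$ is within $2^{-E}$ of the bit. Hence $\sum_{j<S(m)}2^jz'(j,m)$, which is in $\LD_2$, is within $1/4$ of $F(m)$.
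\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rot}]
The three equalities follow from Propositions~\ref{prop:upperROT}, \ref{prop:space} and~\ref{prop:time}, as the classes $\FC$ are closed under effective limits. By Lemma~\ref{lem:lim}, each function of $\Abar$ has the form $\Lim(g)$ with $g\in\A$. By the same lemma and Proposition~\ref{prop:upperROT}, each such $\Lim(g)$ is in the corresponding complexity class, which is $\Abar$.
\end{proof}

We end by showing that several features of these statements cannot be changed.

\begin{remark}[Stability is needed in the presence of $\tanh$]
The equation $\Delta f=\tanh(2f)-f$ with $f(0,x)=\tanh x$ has the form allowed in \cite{BB23}, and its solution is bounded. We have $f(t,0)=0$. Since $\tanh2z\ge\frac32z$ on $[0,\frac14]$, we also have $f(t,x)\ge\min(\frac14,(\frac32)^t\tanh x)$ for $x>0$. So $f$ has no polynomial modulus, and Theorem~\ref{th:old} is false without its stability hypothesis. The bounded function $\tanh(2^tx)$ has no polynomial modulus either, so $\tanh$ cannot be added to $\LD$.
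\end{remark}

\begin{remark}[In Theorem~\ref{th:main}, the limit must come last]
By the space hierarchy theorem, some $R\subseteq\N$ is decidable in space $O(m)$ on input $m$, but is not in $\Pspace$. The function $F(m)=2^{-m}[m\in R]$ is in $\FPspace$: at precision $1/K$, output $0$ if $m\ge\ell(K)$, and decide $R$ otherwise. But the solution of $\Delta f=f$ from $F(m)$ has the value $[m\in R]$ at time $m$.
\end{remark}

\begin{remark}[Plane rotations]
Suppose that the axis in \eqref{eq:rotd} is always a multiple of $e_3$. The solution is then the initial vector turned by the angle $2\sum_{u<t}\arctan\omega_3(u,y)$. The class $\FCH$ is closed under such sums, since summing rounded values is counting with an oracle in $\CH$. Conversely, Sections~\ref{sec:functions} and~\ref{sec:convert} use only such axes for $\ROT^\Delta$. So plane rotations give exactly $\FCH$, and the third dimension is needed in \eqref{eq:rotd} unless $\CH=\Pspace$. For $\FPtime$, our proof uses only plane rotations.
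\end{remark}

\end{document}
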